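\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\lk}{Link}
\DeclareMathOperator{\st}{Star}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of the parabolic intersection theorem for even Artin groups of FC-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof, using only retractions and Bass--Serre trees, of the theorem of Antol\'in and Foniqi that parabolic subgroups of finitely generated even Artin groups of FC-type are closed under intersection.
\end{abstract}

\noindent{\bf MSC 2020 classification}: 20F36, 20F65, 20E08.

\section{Introduction}
Let $\Gamma=(V,E,m)$ be an {\it Artin graph}, that is, a simplicial graph with vertex set $V$ and edge set $E$ in which every edge $\{u,v\}$ carries an integer label $m_{u,v}\geq 2$. It defines the {\it Artin group}
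$$G_\Gamma=\langle\, V \mid \underbrace{uvu\cdots}_{m_{u,v}}=\underbrace{vuv\cdots}_{m_{u,v}}\ \text{ for } \{u,v\}\in E\,\rangle .$$
Adding the relations $v^2=1$, $v\in V$, gives the {\it Coxeter group} of $\Gamma$. We call $\Gamma$ and $G_\Gamma$ {\it even} if all labels are even, of {\it spherical type} if the Coxeter group is finite, and of {\it FC-type} if all complete subgraphs of $\Gamma$ are of spherical type.

For $A\subseteq V$ let $G_A=\langle A\rangle\leqslant G_\Gamma$. The conjugates of $G_A$ are the {\it parabolic subgroups over $A$}. Whether two parabolic subgroups always meet in a parabolic subgroup was first settled one family at a time. The answer was shown to be positive:
\begin{enumerate}
\item for right-angled Artin groups (see \cite{DKR}),
\item in spherical type (see \cite{CGGW}),
\item in FC-type, when both subgroups (see \cite{Morris}) or just one of them (see \cite{MPV}) is of spherical type,
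\item in large type (see \cite{CMV}), and more generally for $(2,2)$-free two-dimensional Artin groups (see \cite{Blufstein}),
\item in the Euclidean types $\tilde A_n$ and $\tilde C_n$ (see \cite{Haettel}),
\item for even Artin groups of FC-type (see \cite{AF}).
\end{enumerate}
A recent preprint of OpenAI \cite{OpenAI} treats all finitely generated Artin groups, by means of a categorical action on complexes of projective modules and a harmonic height function. Our purpose is to give a short elementary proof of the last item of the list.

\begin{thm}[Antol\'in--Foniqi {\cite[Theorem 1.1]{AF}}]\label{thm: main}
If $\Gamma$ is a finite even Artin graph of FC-type and $P,Q$ are parabolic subgroups of $G_\Gamma$, then $P\cap Q$ is parabolic.
\end{thm}

The statement for arbitrary families follows (Corollary \ref{cor: arbitrary}).

The proof in \cite{AF} has two parts. The first uses retractions, and the Bass--Serre trees attached to the vertices outside $A$, to reduce the problem to two conjugates of $G_A$ such that each vertex outside $A$ is adjacent to all the others. This reduction is extended beyond the even case in \cite{CCF}. The second and harder part deals with such a pair. It rests on Reidemeister--Schreier presentations of kernels of retractions, on the free bases of \cite{BMP}, and on a case analysis in three different kernels.

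The new observation here is that the second part can be replaced by looking at one more tree. It is enough to take $A=V-\{v\}$, and we use the tree of a vertex $a$ {\it inside} $A$ with $m_{a,v}>2$. Each conjugate of $G_A$ preserves a subtree, and the subtrees of two different conjugates cannot share a path of length three. Hence the intersection of the two conjugates fixes a vertex (Proposition \ref{prop: maximal}). No kernel has to be computed, and there is a single induction, on $|V|$.

The other ingredients come from earlier work. The use of retractions in Lemma \ref{lem: retraction} is taken from \cite[Section 3]{AF}, and Lemma \ref{lem: dihedral}(i) is \cite[Lemma 5.1]{AF}. The idea of intersecting stabilizers one at a time along a fixed path appears in \cite{Morris} and \cite[Theorem 11]{CMV}, and for Bass--Serre trees in \cite{MPV, AF}. We prove all that we need, assuming only standard facts on Coxeter groups of rank three, free products and amalgams.

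Section \ref{sec: notation} fixes the notation. Section \ref{sec: retractions} deals with intersections that fix a vertex of a tree, Section \ref{sec: maximal} contains the main step, and Section \ref{sec: intersection} carries out the induction.

\section{Notation}\label{sec: notation}
From now on $\Gamma=(V,E,m)$ is a finite even Artin graph and $G=G_\Gamma$. For $x\in V$, we write $\lk(x)$ for the set of neighbours of $x$, and $\st(x)=\lk(x)\cup\{x\}$. The subgraph induced by $A\subseteq V$ is $\Gamma_A$.

A relation $(uv)^k=(vu)^k$ becomes trivial when $u$ or $v$ is set equal to $1$. So killing the generators outside $A$ defines a left inverse of the natural map $G_{\Gamma_A}\to G$. Thus $G_A$ is the Artin group of $\Gamma_A$, and we have a retraction $\rho_A\colon G\to G_A$. Clearly $\rho_A(G_B)=G_{A\cap B}$, and hence $G_A\cap G_B=G_{A\cap B}$. In particular, a parabolic subgroup over $A$ is proper exactly when $A\neq V$.

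Let $x\in V$ with $\st(x)\neq V$. The presentation of $G$ gives a splitting
$$G=G_{\st(x)}*_{G_{\lk(x)}}G_{V-\{x\}},$$
whose Bass--Serre tree we denote by $T_x$ (see \cite[Chapter I, \S4]{Serre}). The group $G$ acts transitively on the edges of $T_x$. There is a {\it base edge} with stabilizer $G_{\lk(x)}$, whose endpoints lie in different orbits and have stabilizers $G_{\st(x)}$ and $G_{V-\{x\}}$. So there are no inversions, and all vertex and edge stabilizers are proper parabolic subgroups. We call a subgroup of $G$ {\it elliptic} if it fixes a vertex of $T_x$ for some $x$ with $\st(x)\neq V$.

\section{Retractions and zigzags}\label{sec: retractions}

\begin{lem}\label{lem: retraction}
Let $P$ and $R$ be parabolic subgroups over $A$ and $X$ respectively.
\begin{enumerate}
\item[(i)] There is a parabolic subgroup $P'$ over $A\cap X$ with $P\cap R\leqslant P'\leqslant P$.
\item[(ii)] If $R\leqslant G_A$, then $R=hG_{A\cap X}h^{-1}$ for some $h\in G_A$. In particular, $R$ is a parabolic subgroup of the Artin group $G_A$.
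\end{enumerate}
\end{lem}
\begin{proof}
After conjugating we may assume that $P=G_A$. Write $R=gG_Xg^{-1}$ and put $P'=\rho_A(R)=\rho_A(g)G_{A\cap X}\rho_A(g)^{-1}$. Since $\rho_A$ is the identity on $G_A$, the group $P'$ contains $G_A\cap R$, and it equals $R$ if $R\leqslant G_A$.
\end{proof}

A {\it zigzag} from $P$ to $Q$ is a sequence $P=R_0,R_1,\dots,R_n=Q$ of proper parabolic subgroups, all containing $P\cap Q$, in which one of any two consecutive terms contains the other.

\begin{lem}\label{lem: elliptic}
Let $P,Q$ be proper parabolic subgroups. If $P\cap Q$ is elliptic, then there is a zigzag from $P$ to $Q$.
\end{lem}
\begin{proof}
Suppose that $H=P\cap Q$ fixes a vertex of $T_x$. The stabilizer $R$ of this vertex is parabolic over $X$, where $X$ is $\st(x)$ or $V-\{x\}$. Lemma \ref{lem: retraction}(i) gives a parabolic subgroup $P'$ over a subset of $X$ with $H\leqslant P'\leqslant P$. As $P'$ lies in a conjugate of $G_X$, it fixes a vertex $p$ of $T_x$. In the same way there is a parabolic subgroup $Q'$ with $H\leqslant Q'\leqslant Q$ that fixes a vertex $q$ of $T_x$.

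Now $H$ fixes $p$ and $q$, so it fixes the geodesic between them pointwise. The zigzag consists of $P$ and $P'$, then the stabilizers of the successive vertices and edges of this geodesic, and finally $Q'$ and $Q$.
\end{proof}

\section{FC labelling and maximal parabolics}\label{sec: maximal}
In this section $\Gamma$ is also of FC-type. The Coxeter group of a triangle with labels $k,l,n$ is finite only if $1/k+1/l+1/n>1$. As the labels are even, we obtain the following fact (compare \cite[Lemma 3.1]{BMP}):
\begin{equation}\label{eq: FC}
\text{in each triangle of $\Gamma$, at most one label is greater than $2$.}
\end{equation}

We start with the case of a single edge.

\begin{lem}\label{lem: dihedral}
Let $D=\langle a,v\mid (av)^k=(va)^k\rangle$ with $k\geq 2$.
\begin{enumerate}
\item[(i)] For $d\in D$, the group $\langle a\rangle\cap d\langle a\rangle d^{-1}$ is $\{1\}$ or $\langle a\rangle$.
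\item[(ii)] If $v^j$ commutes with $a^n$ and $n\neq 0$, then $j=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In the generators $a$ and $t=av$, the relation reads $t^k=a^{-1}t^ka$. So $t^k$ is central, and $\overline D=D/\langle t^k\rangle$ is the free product $\langle a\rangle*\langle t\mid t^k\rangle$. Suppose that $\langle a\rangle\cap d\langle a\rangle d^{-1}\neq\{1\}$. Since free factors are malnormal, the image of $d$ in $\overline D$ lies in $\langle a\rangle$. Hence $d\in\langle a,t^k\rangle$, so $d$ commutes with $a$. This proves (i).

In (ii), the same argument with $d=v^j$ shows that $(a^{-1}t)^j\in\langle a\rangle$ in $\overline D$. As $t\neq 1$ in $\overline D$, the normal form for free products gives $j=0$.
\end{proof}

\begin{prop}\label{prop: maximal}
Let $v\in V$, $M=G_{V-\{v\}}$ and $g\in G$. Then $N=M\cap gMg^{-1}$ is parabolic or elliptic.
\end{prop}
\begin{proof}
If $\st(v)\neq V$, then $M$ fixes a vertex of $T_v$, so $N$ is elliptic. If $v$ is central, then $M$ is normal and $N=M$. So we assume that $\st(v)=V$ and that $m_{a,v}>2$ for some vertex $a$.

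Put $D=G_{\{a,v\}}$ and $C=\lk(a)-\{v\}$. Each vertex of $C$ spans a triangle with $a$ and $v$, so it commutes with both by \eqref{eq: FC}. Therefore
$$G_{\st(a)}=D\times G_C,\qquad G_{\lk(a)}=\langle v\rangle\times G_C,\qquad M\cap G_{\st(a)}=\langle a\rangle\times G_C .$$

{\bf Case 1: $\st(a)=V$.} Then $G=D\times G_C$ and $M=\langle a\rangle\times G_C$. By Lemma \ref{lem: dihedral}(i), $N$ is $G_C$ or $M$.

{\bf Case 2: $\st(a)\neq V$.} We suppose that $N$ fixes no vertex of $T_a$ and prove that $g\in M$, which gives $N=M$.

Let $e$ be the base edge of $T_a$ and let $p$ be its endpoint with stabilizer $G_{\st(a)}$. Let $S$ be the union of the closed edges $he$, $h\in M$. It is a subtree, because each standard generator of $M$ fixes an endpoint of $e$. The edges of $S$ at $p$ are the $he$ with $h\in M\cap G_{\st(a)}$. As $G_C$ fixes $e$, these are the edges $a^ne$, $n\in\bZ$.

Both $S$ and $gS$ are $N$-invariant. They meet, since otherwise $N$ would fix the vertex of $S$ closest to $gS$. The $N$-invariant tree $S\cap gS$ contains a path of length three, since otherwise it would be a vertex, an edge or a star, and again $N$ would fix a vertex. One of the two inner vertices of this path is in the orbit $Gp$. So $S\cap gS$ contains two distinct edges $e_1,e_2$ with a common endpoint in $Gp$.

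Write $e_1=he=gh'e$ with $h,h'\in M$. Replacing $g$ by $h^{-1}gh'$ translates $S\cap gS$ by $h^{-1}$ and does not affect whether $g\in M$. So we may assume that $e_1=e=ge$ and that the common endpoint is $p$. Then $g\in\langle v\rangle\times G_C$, and after multiplying $g$ on the right by an element of $G_C\leqslant M$ we have $g=v^j$ for some $j\in\bZ$.

Since $g$ fixes $p$, both $e_2$ and $g^{-1}e_2$ are edges of $S$ at $p$. Thus $e_2=a^ne=v^ja^{n'}e$ for some $n,n'\in\bZ$, and $n\neq 0$ because $e_2\neq e$. Hence
$$a^{-n}v^ja^{n'}\in D\cap G_{\lk(a)}=\langle v\rangle .$$
Applying $\rho_{\{a\}}$ gives $n'=n$, and applying $\rho_{\{v\}}$ then gives $a^{-n}v^ja^n=v^j$. By Lemma \ref{lem: dihedral}(ii), $j=0$, so $g\in M$.
\end{proof}

\section{Intersection of parabolics}\label{sec: intersection}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We use induction on $|V|$. There is nothing to prove if $P$ or $Q$ equals $G$, which covers the case $V=\emptyset$. So let $P$ and $Q$ be proper.

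We first find a zigzag from $P$ to $Q$. By Lemma \ref{lem: elliptic} we may assume that $P\cap Q$ is not elliptic. After conjugating, $P=G_A$ with $A\neq V$. Choose $v\in V-A$ and put $M=G_{V-\{v\}}$. Lemma \ref{lem: retraction}(i) gives a parabolic subgroup $Q'$ over a subset of $A$ with $P\cap Q\leqslant Q'\leqslant Q$. Then $Q'\leqslant gMg^{-1}$ for some $g\in G$. The group $M\cap gMg^{-1}$ contains $P\cap Q$, so it is not elliptic, and by Proposition \ref{prop: maximal} it is parabolic. This gives the zigzag
$$P\ \leqslant\ M\ \geqslant\ M\cap gMg^{-1}\ \leqslant\ gMg^{-1}\ \geqslant\ Q'\ \leqslant\ Q .$$

Now let $P=R_0,\dots,R_n=Q$ be any zigzag, and put $H_i=R_0\cap\dots\cap R_i$. Then $H_0=P$ is parabolic. Suppose that $i<n$ and that $H_i$ is parabolic. Both $H_i$ and $R_{i+1}$ lie in the larger of $R_i$ and $R_{i+1}$, which after conjugating is $G_X$ with $X\subsetneq V$. By Lemma \ref{lem: retraction}(ii), both are parabolic subgroups of the Artin group $G_X$. As $\Gamma_X$ is even and of FC-type, the induction hypothesis shows that $H_{i+1}=H_i\cap R_{i+1}$ is parabolic in $G_X$, and hence in $G$. It follows that $H_n=P\cap Q$ is parabolic.
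\end{proof}

We finish by recovering \cite[Corollary 5.3]{AF}.

\begin{cor}\label{cor: arbitrary}
If $\Gamma$ is a finite even Artin graph of FC-type, then the intersection of any family of parabolic subgroups of $G_\Gamma$ is parabolic.
\end{cor}
\begin{proof}
The intersections of finite subfamilies are parabolic by Theorem \ref{thm: main}. Choose one, $P$, that is parabolic over a set $A$ of least possible size, and conjugate so that $P=G_A$. Let $Q$ be a member of the family. By Lemma \ref{lem: retraction}(ii), $P\cap Q=hG_Bh^{-1}$ with $h\in G_A$ and $B\subseteq A$. Minimality forces $B=A$, so $P\leqslant Q$. Hence $P$ is the intersection of the whole family.
\end{proof}

\end{document}
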